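\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\wt}{\operatorname{wt}}
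\newcommand{\dep}{\operatorname{dep}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\SL}{\operatorname{SL}}
\allowdisplaybreaks

\title[Multiple Eisenstein Series: Modularity and Differential Transcendence]{On Multiple Eisenstein Series:\\ Modularity and Differential Transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which multiple Eisenstein series (MES) are quasimodular. The series $G_{k_1,\ldots,k_r}$ is quasimodular exactly when its entries are equal and even, and for every other index it satisfies no algebraic differential equation. By separating the Fourier expansions of MES according to weight, we construct derivations that reduce the problem to a combinatorial statement about the initial segments of the index. We also show that the same indices are the only ones for which a multiple divisor sum, or MacMahonesque series, is quasimodular.
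\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The modularity problem}
By an \emph{index} we mean a finite, possibly empty, sequence $\kk=(k_1,\ldots,k_r)$ of integers $k_i\geq2$. Its weight and depth are
\[
\wt(\kk)=k_1+\cdots+k_r\qquad\text{and}\qquad\dep(\kk)=r.
\]
The symbol $\{a\}^u$ stands for $u$ consecutive entries equal to $a$. If $\kk$ is the concatenation $(\bp,\bs)$, we call $\bp$ a \emph{prefix} and $\bs$ a \emph{suffix} of $\kk$.

Multiple Eisenstein series (MES) were introduced by Gangl--Kaneko--Zagier~\cite{GKZ06} and studied in arbitrary depth by Bachmann~\cite{Bac12}. For $\tau$ in the upper half-plane they are given by
\[
G_\kk(\tau):=\lim_{M\to\infty}\lim_{N\to\infty}\sum_{\lambda_1\succ\cdots\succ\lambda_r\succ0}\frac{1}{\lambda_1^{k_1}\cdots\lambda_r^{k_r}},\qquad G_\varnothing:=1.
\]
Here the $\lambda_i$ run over the points $m\tau+n$ with $|m|<M$ and $|n|<N$, ordered lexicographically by $(m,n)\in\ZZ^2$. Each $G_\kk$ has an expansion in $q=e^{2\pi i\tau}$ whose constant term is the multiple zeta value (MZV)
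\[
\zeta(\kk):=\sum_{n_1>\cdots>n_r>0}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
In particular, $G_\kk\neq0$.

We use the word \emph{quasimodular} in a wide sense. It refers to any polynomial over $\CC$ in $G_2$ and holomorphic modular forms of integral weight on a finite index subgroup of $\SL_2(\ZZ)$, so that mixed weights are allowed. A holomorphic function is \emph{differentially algebraic} if it and its derivatives are algebraically dependent over $\CC$, and \emph{differentially transcendental} otherwise.

For even $k$, the value $\zeta(\{k\}^r)$ is a rational multiple of $\pi^{kr}$ (see~\cite{Hof92}), and for the same reason $G_{\{k\}^r}$ is quasimodular. Among the open questions listed in the introduction of~\cite{Bac20}, Bachmann asks which linear combinations of MES are modular. We are concerned with this question for the series themselves.

\begin{prob}\label{prob}
For which indices $\kk$ is $G_\kk$ quasimodular?
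\end{prob}

The corresponding problem for MZVs includes deciding whether $\zeta(n)/\pi^n$ is irrational for each odd $n\geq3$. For MES, the difficulty is that the Fourier coefficients are signed sums of MZVs and that MES satisfy many linear relations. It is therefore hard to see that a given obstruction to modularity does not vanish.

Let $\Ecal$ (resp.\ $\Ecal_\CC$) be the $\QQ$-span (resp.\ $\CC$-span) of all MES, and let $\Ecal_{\CC,w}$ be the $\CC$-span of those of weight $w$. The harmonic product makes $\Ecal$ and $\Ecal_\CC$ into algebras. Our proof rests on the following theorem, in which the stability under $D$ is due to Bachmann--Kanno--Maesaka~\cite{BKM26}.

\begin{thm}[{Bachmann--Kanno~\cite[the two Main Theorems]{BK26}}]\label{thm:BK}
The following hold.
\begin{enumerate}
\item We have $\Ecal_\CC=\bigoplus_{w\geq0}\Ecal_{\CC,w}$, and the natural map $\Ecal\otimes_\QQ\CC\to\Ecal_\CC$ is bijective.
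\item The formulas
\[
WG_\kk=\wt(\kk)G_\kk,\qquad DG_\kk=2\pi i\frac{dG_\kk}{d\tau},\qquad
\delta G_\kk=\begin{cases}-\frac12G_{k_2,\ldots,k_r},&k_1=2,\\0,&\text{otherwise},\end{cases}
\]
define derivations of $\Ecal$ with $[W,D]=2D$, $[W,\delta]=-2\delta$ and $[\delta,D]=W$.
\end{enumerate}
\end{thm}

By (i), these derivations extend $\CC$-linearly to $\Ecal_\CC$.

\subsection{Divisor sum analogue}
For a tuple $\kk=(k_1,\ldots,k_r)$ of positive integers, where now the entry $1$ is allowed, the \emph{multiple divisor sum} of Bachmann--K\"uhn~\cite{BKu16} is the series
\[
g_\kk:=\sum_{\substack{m_1>\cdots>m_r>0\\d_1,\ldots,d_r>0}}\frac{d_1^{k_1-1}\cdots d_r^{k_r-1}}{(k_1-1)!\cdots(k_r-1)!}\,q^{m_1d_1+\cdots+m_rd_r}.
\]
Up to constant factors and relabelling, these are the MacMahonesque series of Craig--van Ittersum--Ono~\cite{CIO24}. Andrews--Rose~\cite{AR13} proved that MacMahon's series $g_{\{2\}^r}$ is quasimodular, and the same is true of $g_{\{k\}^r}$ for every even $k$ (see~\cite{CIO24,HM26}). It is pointed out in~\cite{CIO24} that a generic MacMahonesque series is not quasimodular, and one may again ask for the exact list.

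\subsection{Main results and strategy of proof}
Our first theorem solves Problem~\ref{prob} in a strong form.

\begin{thm}\label{thm:main}
For a nonempty index $\kk=(k_1,\ldots,k_r)$, the following are equivalent.
\begin{enumerate}
\item The entries $k_1,\ldots,k_r$ are equal and even.
\item $G_\kk\in\QQ[G_2,G_4,G_6]$.
\item $G_\kk$ is quasimodular.
\item $G_\kk$ is differentially algebraic.
\end{enumerate}
\end{thm}

The second is a converse to the results on divisor sums quoted above.

\begin{thm}\label{thm:div}
Let $\kk$ be a nonempty tuple of positive integers.
\begin{enumerate}
\item If all entries of $\kk$ are at least $2$, then $g_\kk$ is differentially algebraic if and only if they are equal and even.
\item If some entry of $\kk$ is $1$, then $g_\kk$ is not quasimodular.
\end{enumerate}
In particular, $g_\kk$ is quasimodular if and only if $\kk=(\{k\}^r)$ with $k$ even.
\end{thm}

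The proof of Theorem~\ref{thm:main} has three steps. We first conjugate the Fourier coefficients of an MES, express the result through MES, and separate it by weight using Theorem~\ref{thm:BK}. This produces derivations $\xi_3,\xi_5,\ldots$ of $\Ecal_\CC$, which act by contracting blocks of consecutive entries (\S\ref{sec:der} and \S\ref{sec:coef}). Next, we show that the iterated commutators of these derivations with $\delta$ kill every differentially algebraic element. Suitable commutators send $G_\kk$ to a multiple of a \emph{single} MES, with a factor that depends only on a prefix of $\kk$ (\S\ref{sec:prefix}). Linear relations among MES then play no role. Finally, we find a prefix with nonzero factor for all indices outside a few explicit families (\S\ref{sec:comb}), and treat these families directly (\S\ref{sec:end}). The same argument gives Theorem~\ref{thm:div}~(i). Part (ii) is proved in Appendix~\ref{app} by expansions at cusps.

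\begin{rmk}
Several ingredients have precedents. Imaginary parts of Fourier coefficients were used in depth two by Kaneko--Tasaka~\cite{KT13}. The reality of the Fourier coefficients also appears in Yu's recent paper~\cite{Yu26} on modularity criteria for MES, whose results are not used here. Our automorphism $S$ and derivations $\xi_n$ are counterparts of Brown's single-valued map~\cite{Bro14} and of his derivations on motivic MZVs~\cite{Bro12}, as one expects from the link between Fourier expansions and Goncharov's coproduct found in~\cite{BT18}. The passage to prefixes resembles the theorem of Chang--Papanikolas--Yu~\cite{CPY19} that suffixes of Eulerian indices in positive characteristic are Eulerian.

Bachmann--Burmester~\cite{BB26} characterize formal quasimodular forms as the common kernel of a family of derivations on \emph{formal} MES. The injectivity of the map from formal to actual MES is stated there as open, so non-modularity in the formal algebra does not carry over to the functions $G_\kk$.
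\end{rmk}

\begin{rmk}
We do not classify the quasimodular linear combinations of MES. Nor do we prove differential transcendence in the situation of Theorem~\ref{thm:div}~(ii).
\end{rmk}

\section{Preliminaries}

This section fixes the algebraic notation and collects the facts on Fourier expansions and quasimodular forms that are needed in \S\ref{sec:proof}.

\subsection{Generating series}
Let $\Hf$ be the $\CC$-vector space with the indices as a basis, and let
\[
\Acal:=\CC\langle\!\langle y_2,y_3,\ldots\rangle\!\rangle,\qquad y_\kk:=y_{k_1}\cdots y_{k_r},
\]
be the algebra of noncommutative power series, complete with respect to the weight. We write $\langle\kk,X\rangle$ for the coefficient of $y_\kk$ in $X$. This identifies $\Acal$ with the dual of $\Hf$. All linear maps $u$ on $\Acal$ below are continuous, and $u^*$ denotes the transpose on $\Hf$.

The harmonic product $*$ on $\Hf$ is dual to the algebra homomorphism
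\[
\Delta:\Acal\to\Acal\widehat\otimes\Acal,\qquad y_j\mapsto y_j\otimes1+1\otimes y_j+\sum_{\substack{a+b=j\\a,b\geq2}}y_a\otimes y_b.
\]
Expanding the two products below, one finds
\begin{equation}\label{eq:harm}
(a,b,c)-(c,b,a)=(c,a+b)-(a,b+c)+(a,b)*(c)-(c,b)*(a).
\end{equation}
Let $\varepsilon$ be the automorphism of $\Acal$ with $\varepsilon(y_j)=(-1)^jy_j$. Let $\rho$ be the anti-automorphism with $\rho(y_\kk)=y_{\rev\kk}$, where $\rev\kk:=(k_r,\ldots,k_1)$.

A linear map $u$ on $\Acal$ (resp.\ on $\Hf$ or $\Ecal_\CC$) is \emph{unipotent} if $u-1$ strictly raises (resp.\ lowers) the weight. Then $u^{-1}$ and $\log u$ are given by the usual series in $u-1$.

\begin{lem}\label{lem:log}
Let $u,v$ be unipotent maps on one of the algebras $\Acal$, $(\Hf,*)$, $\Ecal_\CC$, such that $v(XY)=u(X)v(Y)$ for all $X,Y$. Then
\[
(\log v)(XY)=(\log u)(X)\,Y+X\,(\log v)(Y),
\]
and the same holds for the homogeneous components of $\log u$ and $\log v$ of any fixed degree. In particular, the components of the logarithm of a unipotent automorphism are derivations.
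\end{lem}
\begin{proof}
We have $v^m(XY)=u^m(X)v^m(Y)$ for all $m\geq0$. In each weight both sides are polynomials in $m$, because $u^m=\exp(m\log u)$ and $v^m=\exp(m\log v)$. Compare the linear terms, and then the homogeneous components.
\end{proof}

\subsection{Multitangent functions and Fourier expansions}
For a nonempty index $\kk$, the multitangent function is
\[
\Psi_\kk(x):=\sum_{n_1>\cdots>n_r}\frac{1}{(x+n_1)^{k_1}\cdots(x+n_r)^{k_r}}\qquad(n_i\in\ZZ).
\]
Let $c_j(\kk)$ be the coefficient of $x^{-j}$ in its Laurent expansion at $0$. It is a real number, and it vanishes for $j>\max\kk:=\max_ik_i$.

\begin{prop}[cf.~\cite{Bou14}]\label{prop:tan}
The following hold.
\begin{enumerate}
\item $\Psi_\kk=\sum_{j\geq2}c_j(\kk)\Psi_j$.
\item $c_j(\rev\kk)=(-1)^{\wt(\kk)-j}c_j(\kk)$.
\item If $j\geq2$ and $n=a+b-j$ is odd and at least $3$, then
\[
c_j(a,b)=\zeta(n)\bigl(\beta_n(a)-\beta_n(b)\bigr),\qquad\text{where}\quad\beta_n(a):=(-1)^{a-1}\binom{n-1}{a-1}.
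\]
\end{enumerate}
\end{prop}
\begin{proof}
The function $\Psi_\kk$ is $1$-periodic, has poles only at the integers, and tends to $0$ as $\operatorname{Im}x\to\pm\infty$. Hence its residue at $0$ vanishes, and (i) follows from Liouville's theorem. Part (ii) follows from $\Psi_{\rev\kk}(x)=(-1)^{\wt(\kk)}\Psi_\kk(-x)$. For (iii), expand the terms of $\Psi_{a,b}$ that are singular at $0$, namely
\[
x^{-b}\sum_{l>0}(x+l)^{-a}+x^{-a}\sum_{l>0}(x-l)^{-b}.\qedhere
\]
\end{proof}

Define a unipotent automorphism $\phi$ and a unipotent linear map $T$ of $\Acal$ by
\[
\phi(y_j):=\sum_{\kk\neq\varnothing}c_j(\kk)y_\kk,\qquad T(X):=\phi(X)\mathbf Z,\qquad\text{where}\quad\mathbf Z:=\sum_\kk\zeta(\kk)y_\kk.
\]
Both have real coefficients, and $\phi-1$ and $T-1$ also raise the depth. With $\Psi_\varnothing:=1$, Proposition~\ref{prop:tan} gives
\begin{equation}\label{eq:P}
\mathbf P(x):=\sum_\kk\Psi_\kk(x)y_\kk=\phi\Bigl(1+\sum_{j\geq2}\Psi_j(x)y_j\Bigr)\qquad\text{and}\qquad\rho\phi\rho=\varepsilon\phi\varepsilon.
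\end{equation}
We further put
\[
\mathbf G:=\sum_\kk G_\kk\,y_\kk,\qquad\mathbf g:=\sum_\kk(-2\pi i)^{\wt(\kk)}g_\kk\,y_\kk,\qquad G(v):=\langle v,\mathbf G\rangle\quad(v\in\Hf).
\]

\begin{prop}[{Fourier expansion, \cite{Bac12,BT18}}]\label{prop:four}
We have $\mathbf G=T(\mathbf g)$.
\end{prop}
\begin{proof}
Grouping the points $m\tau+n$ by $m$ gives $\mathbf G=\lim_M\mathbf P(M\tau)\cdots\mathbf P(2\tau)\mathbf P(\tau)\mathbf Z$. Now apply \eqref{eq:P} and the Lipschitz formula $\Psi_j(m\tau)=\frac{(-2\pi i)^j}{(j-1)!}\sum_{d>0}d^{j-1}q^{md}$.
\end{proof}

\subsection{Quasimodular forms}
The easy implications of our theorems are well known. We refer to~\cite{Zag08} for the facts on modular forms used here.

\begin{prop}\label{prop:easy}
The following hold.
\begin{enumerate}
\item For even $k$, we have $G_{\{k\}^r}\in\QQ[G_2,G_4,G_6]$ and $g_{\{k\}^r}\in\CC[G_2,G_4,G_6]$.
\item Every quasimodular function is differentially algebraic.
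\end{enumerate}
\end{prop}
\begin{proof}
By Newton's identities, $G_{\{k\}^r}$ is a rational polynomial in the $G_{jk}$, and $g_{\{k\}^r}$ is a polynomial in the sums $\sum_{m>0}\Psi_k(m\tau)^j$. As in Proposition~\ref{prop:tan}~(i), the even function $\Psi_k^j$ is a linear combination of the $\Psi_{2l}$. Since $\sum_{m>0}\Psi_{2l}(m\tau)=G_{2l}-\zeta(2l)$, this proves (i).

The field $\CC(G_2,G_4,G_6)$ is closed under differentiation. A quasimodular function is algebraic over it, and hence so are all of its derivatives. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:easy}, only the implication from (iv) to (i) remains. We construct and compute the derivations $\xi_n$ in \S\ref{sec:der} and \S\ref{sec:coef}, derive the condition on prefixes in \S\ref{sec:prefix}, and analyze it in \S\ref{sec:comb}. In this section, $n$ and $n_i$ always denote odd integers that are at least $3$.

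\subsection{Derivations arising from the Fourier coefficients}\label{sec:der}
Consider the unipotent maps
\[
\sigma:=\phi\varepsilon\phi^{-1}\varepsilon\qquad\text{and}\qquad S:=T\varepsilon T^{-1}\varepsilon
\]
on $\Acal$. The map $\sigma$ is an algebra automorphism, and $T(XY)=\phi(X)T(Y)$ implies $S(XY)=\sigma(X)S(Y)$. Let $2\zeta(n)\partial_n$ and $2\zeta(n)N_n$ be the components of $\log\sigma$ and $\log S$ that raise the weight by $n$. By Lemma~\ref{lem:log}, $\partial_n$ is a derivation of $\Acal$ and
\begin{equation}\label{eq:N}
N_n(XY)=\partial_n(X)Y+XN_n(Y).
\end{equation}

\begin{prop}\label{prop:xi}
There is a derivation $\xi_n$ of $\Ecal_\CC$ that lowers the weight by $n$, commutes with $D$, and satisfies $\xi_nG(v)=G(N_n^*v)$ for all $v\in\Hf$.
\end{prop}
\begin{proof}
Write $\overline F$ for the series obtained from $F$ by conjugating its Fourier coefficients. We have $\overline{\mathbf g}=\varepsilon\mathbf g$. Since $T$ is real, Proposition~\ref{prop:four} gives
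\[
\overline{\mathbf G}=T\varepsilon\mathbf g=S\varepsilon\mathbf G,\qquad\text{that is,}\qquad\overline{G_\kk}=G(\varepsilon^*S^*\kk).
\]
By Theorem~\ref{thm:BK}~(i), $(-1)^W$ is an automorphism of $\Ecal_\CC$, and the ring homomorphism
\[
\Ecal\to\Ecal_\CC,\qquad F\mapsto(-1)^W\overline F,
\]
extends to a $\CC$-algebra endomorphism $\theta$ of $\Ecal_\CC$. It satisfies $\theta G(v)=G(S^*v)$, so it is unipotent. The operator $D=-4\pi^2q\frac{d}{dq}$ commutes with conjugation, and with $(-1)^W$ because it has degree $2$. Hence it commutes with $\theta$, with $\log\theta$, and with each homogeneous component of $\log\theta$.

Let $2\zeta(n)\xi_n$ be the component of $\log\theta$ of degree $-n$. It is a derivation by Lemma~\ref{lem:log}. Comparing weights in $(\log\theta)G(v)=G((\log S)^*v)$ gives the stated formula.
\end{proof}

\subsection{Coefficients of the derivations}\label{sec:coef}
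Put $M_n:=\partial_n^*$. For an index $\bb$ of weight at least $n+2$, put
\[
\mu_n(\bb):=\langle\bb,\partial_ny_{\wt(\bb)-n}\rangle.
\]
Since $\partial_n$ is a derivation,
\begin{equation}\label{eq:M}
M_n\kk=\sum_{\substack{\kk=(\bp,\bb,\bs)\\\wt(\bb)\geq n+2}}\mu_n(\bb)\,\bigl(\bp,\wt(\bb)-n,\bs\bigr).
\end{equation}
Thus $M_n$ contracts one block $\bb$ of consecutive entries to a single entry.

\begin{lem}\label{lem:mu}
Let $\wt(\bb)\geq n+2$.
\begin{enumerate}
\item $\mu_n(\rev\bb)=-\mu_n(\bb)$. In particular, $\mu_n$ vanishes on palindromes, and so in depth one.
\item $\mu_n(\bb)=0$ if $\wt(\bb)-n>\max\bb$.
\item If $\bb=(a,b)$, then $\mu_n(a,b)=\beta_n(a)-\beta_n(b)$.
\item $M_n$ is a derivation of $(\Hf,*)$.
\item There are constants $\kappa_n(\bs)$, with $\kappa_n((n))=1$, such that for every index $\kk$,
\[
\xi_nG_\kk=G(M_n\kk)+\sum_{\substack{\kk=(\bp,\bs)\\\wt(\bs)=n}}\kappa_n(\bs)G_\bp.
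\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{eq:P} we have $\sigma=\phi\rho\phi^{-1}\rho$. Hence $\rho\sigma\rho=\sigma^{-1}$ and $\rho\partial_n\rho=-\partial_n$.

(ii) The closed ideal generated by $y_j,y_{j+1},\ldots$ is stable under $\phi$ and $\varepsilon$. It is therefore stable under $\phi^{-1}$, $\sigma$ and $\partial_n$.

(iii) Modulo terms of depth at least $3$,
\[
(\log\sigma)(y_j)\equiv(\sigma-1)(y_j)\equiv\sum_{a,b}\bigl(1-(-1)^{a+b-j}\bigr)c_j(a,b)\,y_ay_b.
\]
Now use Proposition~\ref{prop:tan}~(iii).

(iv) Nested sums satisfy the harmonic product, so $\Delta X=X\otimes X$ for $X=\mathbf P(x)$ and for $X=\rho\mathbf P(x)$. From $\sigma=\phi\rho\phi^{-1}\rho$ and \eqref{eq:P} we get $\sigma(\rho\mathbf P(x))=\mathbf P(x)$. Thus the algebra homomorphisms $\Delta\sigma$ and $(\sigma\otimes\sigma)\Delta$ agree on
\[
\rho\mathbf P(x)=1+\sum_{j\geq2}\Psi_j(x)\rho\phi(y_j).
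\]
The $\Psi_j$ are linearly independent, so the two maps agree on the topological generators $\rho\phi(y_j)$ and are equal. Hence $\sigma^*$ is an automorphism of $(\Hf,*)$, and Lemma~\ref{lem:log} applies.

(v) By \eqref{eq:N} we have $N_n(X)=\partial_n(X)+XN_n(1)$. This gives the formula with $\kappa_n(\bs)=\langle\bs,N_n(1)\rangle$. Modulo terms of depth at least $2$,
\[
(\log S)(1)\equiv(S-1)(1)\equiv\sum_j\bigl(1-(-1)^j\bigr)\zeta(j)y_j,
\]
so $\kappa_n((n))=1$.
\end{proof}

For example, $\xi_3G_{3,3}=G_3$ and $\xi_3G_{4,2}=2G_3$, in agreement with the relation $G_6=6G_{3,3}-3G_{4,2}$.

For an index $\bb$ of weight $w\geq5$, let $h(\bb)$ be the largest odd integer not exceeding $w-2$, and put
\[
\nu(\bb):=\mu_{h(\bb)}(\bb).
\]
The operator $M_{h(\bb)}$ contracts the block $\bb$ to the entry $2$ if $w$ is odd, and to the entry $3$ if $w$ is even.

\begin{lem}\label{lem:nu}
In each statement, let $w\geq5$ be the weight of the index in question.
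\begin{enumerate}
\item We have
\[
\nu(a,b)=(-1)^{a-1}\binom{w-2}{a-1}\cdot\begin{cases}1,&w\text{ odd},\\(b-a)/(w-2),&w\text{ even}.\end{cases}
\]
In particular, $\nu(a,b)\neq0$ if $a\neq b$, and $\nu(a,b)>0$ if $a$ is odd and $b$ is even.
\item $2\nu(a,b,c)=\nu(c,a+b)-\nu(a,b+c)$.
\item If $w$ is odd and $a\neq c$, then $\nu(a,b,c)\neq0$.
\item If $a\neq b$ are both even, then $\nu(a,a,b)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We use $\beta_n(b)=\beta_n(n+1-b)$. For $n=w-2$ this gives
\[
(-1)^{a-1}\nu(a,b)=\binom{n-1}{a-1}+\binom{n-1}{a-2}=\binom n{a-1},
\]
and for $n=w-3$ it gives
\[
(-1)^{a-1}\nu(a,b)=\binom{n-1}{a-1}-\binom{n-1}{a-3}=\binom{n+1}{a-1}\frac{n+3-2a}{n+1}.
\]

(ii) Let $n=h(a,b,c)\geq w-3$. Then $M_n$ kills $(a,b)$, $(c,b)$, $(a)$ and $(c)$, whose weights are less than $n+2$. Apply $M_n$ to \eqref{eq:harm} and use Lemma~\ref{lem:mu}~(i) and (iv).

(iii) By (i) and (ii), vanishing would give $\binom{w-2}{a-1}=\binom{w-2}{c-1}$. This forces $a=c$, because $(a-1)+(c-1)<w-2$.

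(iv) By (i) and (ii),
\[
2(w-2)\nu(a,a,b)=b\binom{w-2}{a-1}-(2a-b)\binom{w-2}{b-1}.
\]
Suppose that this is zero. Then $b<2a$. Put $d=|a-b|\geq2$ and
\[
R:=\binom{w-2}{\max(a,b)-1}\Big/\binom{w-2}{\min(a,b)-1}=\prod_{i=\min(a,b)}^{\max(a,b)-1}\Bigl(1+\frac ai\Bigr).
\]
The vanishing means $R=1+2d/b$ if $b<a$, and $R=1+2d/(2a-b)$ if $b>a$. In both cases $R\leq1+d$. But the first factor of the product is at least $2$ and the others exceed $3/2$. So $R>2(3/2)^{d-1}\geq1+d$, a contradiction.
\end{proof}

\subsection{A condition on prefixes}\label{sec:prefix}
Put $\xi_{n,0}:=\xi_n$ and $\xi_{n,j}:=[\delta,\xi_{n,j-1}]$ for $j\geq1$. Let $\uf$ be the Lie algebra of derivations of $\Ecal_\CC$ generated by all $\xi_{n,j}$, and let
\[
\Rcal:=\{F\in\Ecal_\CC\mid\eta F=0\text{ for all }\eta\in\uf\}.
\]
The generators of $\uf$ are homogeneous, so $\Rcal$ is graded by weight. Since $[\delta,\uf]\subseteq\uf$, we also have $\delta\Rcal\subseteq\Rcal$.

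\begin{prop}\label{prop:DA}
Every differentially algebraic element of $\Ecal_\CC$ lies in $\Rcal$.
\end{prop}
\begin{proof}
The derivation $\xi_{n,j}$ has degree $-n-2j$. From $[D,\xi_n]=0$ and $[D,\delta]=-W$, the Jacobi identity and induction give
\begin{equation}\label{eq:sl2}
[D,\xi_{n,j}]=j(n+j-1)\,\xi_{n,j-1}\qquad(j\geq1).
\end{equation}
Let $F\notin\Rcal$, and choose $n$ such that $\xi_{n,j}F\neq0$ for some $j$. For weight reasons there is a largest such $j$, which we call $J(F)$. By \eqref{eq:sl2},
\[
\xi_{n,j}DF=D\xi_{n,j}F-j(n+j-1)\xi_{n,j-1}F,
\]
so $J(DF)=J(F)+1$. Hence, for every $l\geq0$, the derivation $\xi_{n,J(F)+l}$ kills $F,DF,\ldots,D^{l-1}F$ but not $D^lF$.

In an integral domain of characteristic zero, a derivation that kills a subring also kills every element algebraic over that subring. Thus $D^lF$ is transcendental over $\CC[F,\ldots,D^{l-1}F]$ for every $l$, and $F$ is differentially transcendental.
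\end{proof}

\begin{df}
An index $\bp$ is \emph{contractible} if there are $t\geq1$ and $n_1,\ldots,n_t$ such that the index $(2)$ has a nonzero coefficient in $M_{n_t}\cdots M_{n_1}\bp$.
\end{df}

\begin{prop}\label{prop:prefix}
If $G_\kk\in\Rcal$, then no prefix of $\kk$ is contractible.
\end{prop}
\begin{proof}
For $Y\in\Acal$, let $L_Y$ be left multiplication by $Y$. By \eqref{eq:N} we have $L_{\partial_nY}=[N_n,L_Y]$, and so $L_{\partial_nY}^*=[L_Y^*,N_n^*]$. Hence
\[
G\circ L_Y^*=\eta\circ G\qquad\text{implies}\qquad G\circ L^*_{\partial_nY}=[\eta,\xi_n]\circ G.
\]
By the definition of $\delta$, we have $G\circ L_{y_2}^*=-2\delta\circ G$. It follows by induction that for $Y=\partial_{n_1}\cdots\partial_{n_t}y_2$ with $t\geq1$, there is an $\eta\in\uf$ with $G\circ L_Y^*=\eta\circ G$.

Let $\kk=(\bp,\bs)$ with $\bp$ contractible. Choose such a $Y$ with
\[
\langle\bp,Y\rangle=\langle M_{n_t}\cdots M_{n_1}\bp,y_2\rangle\neq0.
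\]
The element $Y$ is homogeneous, and $\bp$ is the only prefix of $\kk$ with the same weight as $Y$. Therefore $\eta G_\kk=\langle\bp,Y\rangle G_\bs\neq0$.
\end{proof}

\subsection{Contractible indices}\label{sec:comb}
Let $m_n$ be the part of \eqref{eq:M} that comes from blocks of depth two. We call an index $\kk$ of depth $r\geq1$ \emph{good} if $m_{n_{r-1}}\cdots m_{n_1}\kk$ is a nonzero multiple of $(2)$ for some $n_1,\ldots,n_{r-1}$. In particular, $(2)$ is good, and by Lemma~\ref{lem:nu}~(i) so is every pair of odd weight.

Each $M_n$ lowers the depth and kills indices of depth one. This gives the following rules, which we use without further comment.
\begin{itemize}
\item A good index of depth at least $2$ is contractible.
\item If a product of operators $m_n$ sends $\kk$ to a nonzero multiple of a good index, then $\kk$ is good.
\item If $M_n\kk\equiv\lambda\bl$ with $\lambda\neq0$ and $\bl$ good, then $\kk$ is contractible. Here and below, $\equiv$ means equality up to indices of smaller depth than those on the right.
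\end{itemize}
In the computations, recall that a block contributes to $M_n$ only if its weight is at least $n+2$ and it is not a palindrome.

\begin{lem}\label{lem:run}
If $a\geq3$, $b\neq a$ and $u\geq2$, then $\kk=(\{a\}^u,b)$ is contractible.
\end{lem}
\begin{proof}
In an index $(\{a\}^v,e)$, only blocks containing the last entry contribute. Contracting the last pair repeatedly, and using Lemma~\ref{lem:nu}~(i), we see that the following indices are good:
\begin{itemize}
\item $(\{a\}^v,2)$ for all $v\geq0$, if $a$ is odd;
\item $(\{a\}^v,2)$ for even $v$ and $(\{a\}^v,3)$ for odd $v$, if $a$ is even.
\end{itemize}
Moreover,
\[
M_{h(a,b)}\kk\equiv\nu(a,b)\,(\{a\}^{u-1},j)\qquad\text{and}\qquad M_{h(a,a,b)}\kk\equiv\nu(a,a,b)\,(\{a\}^{u-2},j'),
\]
where $j,j'\in\{2,3\}$ have the parities of $a+b+1$ and $b+1$, respectively.

If $a$ is odd and $b$ is even, use the first formula. If $a$ and $b$ are odd, use the second formula and Lemma~\ref{lem:nu}~(iii). If $a$ is even, then $j=j'$, so one of the two indices on the right is good. In this case both coefficients are nonzero by Lemma~\ref{lem:nu}.
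\end{proof}

\begin{lem}\label{lem:even}
If $a\neq b$ are even, then $\kk=(a,b,c)$ is contractible for every $c\geq2$.
\end{lem}
\begin{proof}
For odd $c$ this is Lemma~\ref{lem:nu}~(iii). Let $c$ be even. If $c<a$ or $c=b$, then $m_{a+b-3}\kk=\nu(a,b)(3,c)$. If $c>a$ and $c\neq b$, then $m_{b+c-3}\kk=\nu(b,c)(a,3)$. If $c=a$, then
\[
m_{a+1}m_{a+b-3}\kk=\nu(a,b)\,m_{a+1}\bigl((3,a)-(a,3)\bigr)=2\nu(a,b)\nu(3,a)\,(2).\qedhere
\]
\end{proof}

We call a nonempty index \emph{alternating} if it has the form $(x,y,x,y,\ldots)$ with $x\neq y$ both odd.

\begin{lem}\label{lem:alt}
Let $\ba$ be alternating and let $d\geq2$ be even. Then $\kk=(\ba,d)$ is good, unless $\kk=(d+1,d-1,d)$.
\end{lem}
\begin{proof}
Put $t=\dep(\ba)$. For $t=1$, the index $\kk$ is a pair of odd weight. Let $t\geq2$, let $a<b$ be the two entries occurring in $\ba$, and put $B=\binom{b-1}{a-1}>1$. By Lemma~\ref{lem:mu}~(iii),
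\begin{equation}\label{eq:ab}
\mu_a(a,b)=-\mu_a(b,a)=1\qquad\text{and}\qquad\mu_b(a,b)=-\mu_b(b,a)=B-1.
\end{equation}
For $n\in\{a,b\}$, contracting a pair inside $\ba$ by $m_n$ deletes an entry equal to $n$, and the two contractions that delete the same interior entry cancel. Taking the last pair of $\kk$ into account, we find that $m_b\kk$ is the sum of the results of the following two moves.
\begin{itemize}
\item The \emph{left move} is possible only if $\ba$ begins with $b$. It deletes this entry and has coefficient $1-B$.
\item The \emph{right move} deletes the last entry of $\ba$ and has coefficient $B+\binom{b-1}{d-1}$. If that entry is $b$, the move is always possible and keeps $d$. If that entry is $a$, the move replaces $d$ by $d-(b-a)$ and is possible only if $d>b-a$.
\end{itemize}

\emph{Case 1: $\ba$ begins with $a$.} We use induction on $t$. If the right move is possible, then $m_b\kk$ is a nonzero multiple of a shorter index of the same kind. Otherwise $\ba$ ends with $a$, $t\geq3$, and $d\leq b-a$. Let $\ba'$ be obtained by deleting the last two entries of $\ba$. Then
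\[
m_a\kk=(b,\ba',d)+\binom{a-1}{d-1}(\ba',b,d),
\]
and so
\[
m_bm_a\kk=\left(1-B+\binom{a-1}{d-1}\Bigl(B+\binom{b-1}{d-1}\Bigr)\right)(\ba',d).
\]
The coefficient is negative if $\binom{a-1}{d-1}=0$ and positive otherwise. Hence $\kk$ is good.

\emph{Case 2: $\ba$ begins with $b$.} Let $j\leq t-2$ be maximal such that $j$ successive right moves are possible. The left move can be made at most once. If $j<t-2$, every term of $m_b^{j+1}\kk$ arises from one left move and $j$ right moves. These $j+1$ terms are equal, so $m_b^{j+1}\kk$ is a nonzero multiple of an index covered by Case~1.

Let $j=t-2$. For $t\geq3$ the last of these right moves deletes the third entry of $\ba$, which is $b$, so it does not change the final even entry. Thus
\[
m_b^{t-2}\kk=v:=\lambda\,(b,a,e)-\lambda'(a,b,e)
\]
with $e$ even, $\lambda>0$ and $\lambda'\geq0$. Moreover, $\lambda'=0$ only if $t=2$. There are three possibilities.

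Suppose that $e<a$. Then $m_{a+b-3}v$ equals $-(\lambda+\lambda')\nu(a,b)(3,e)$, plus the term $-\lambda'\nu(b,e)(a,2)$ when $e=a-1$. The numbers $\nu(a,b)$, $\nu(b,e)$, $\nu(3,e)$ and $\nu(a,2)$ are positive. So $m_{e+1}m_{a+b-3}v$ is a negative multiple of $(2)$.

Suppose that $e>a$ and $t\geq3$. Then $m_{b+e-2}v=-\lambda'\nu(b,e)(a,2)$ with $\lambda'>0$.

Suppose finally that $e>a$ and $t=2$, so that $\kk=(b,a,d)$. If $d>b$, then $m_{a+d-2}\kk=\nu(a,d)(b,2)$. If $d<b-1$, then $m_{a+b-3}\kk=\nu(b,a)(3,d)$. If $d=b-1$, the coefficient of $(2)$ in $m_bm_{a+b-3}\kk$ is
\[
\nu(b,a)\nu(3,b-1)+\nu(a,b-1)\nu(b,2)=\binom{a+b-3}{a-1}\frac{b\,(a-b+2)}{2}.
\]
It vanishes only for $b=a+2$, which is the excluded index.
\end{proof}

\begin{lem}\label{lem:exc}
If $c\geq4$ is even, then $\kk=(c+1,c-1,c,e)$ is contractible for every $e\geq2$.
\end{lem}
\begin{proof}
First let $e$ be odd. If $e<c-1$, the contributions of the first two pairs to $m_{c-1}\kk$ cancel, and
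\[
m_{c-1}\kk=-\binom{c-2}{e-1}(c+1,c-1,e+1).
\]
If $e>c-1$, then $m_{c+e-2}\kk=\nu(c,e)(c+1,c-1,2)$. In both cases Lemma~\ref{lem:alt} applies. If $e=c-1$, put $\nu_1=\nu(c+1,c-1)$ and $\nu_2=\nu(c-1,c)$. Then
\[
m_{2c-3}\kk=\nu_1(3,c,c-1)+\nu_2(c+1,2,c-1)-\nu_2(c+1,c-1,2),
\]
and $m_{2c-3}^2\kk=-2\nu_1\nu_2\,(3,2)\neq0$. Indeed, further terms arise only for $c=4$. They are multiples of $(2,3)$ with total coefficient $\nu_1\nu(3,4)+\nu_2\nu(5,2)=-5\cdot10+10\cdot5=0$.

Now let $e$ be even. If $e>c$, then
\[
M_{2c+e-3}\kk\equiv\nu(c-1,c,e)\,(c+1,2),
\]
and Lemma~\ref{lem:nu}~(iii) applies. If $e\leq c$, then
\[
M_{3c-3}\kk\equiv\begin{cases}\nu(c+1,c-1,c)\,(3,e),&e<c,\\\nu(c+1,c-1,c)\,(3,c)+\nu(c-1,c,c)\,(c+1,2),&e=c.\end{cases}
\]
By Lemma~\ref{lem:nu}~(i) and (ii), both
\[
2\nu(c+1,c-1,c)=\nu(c,2c)-\nu(c+1,2c-1)
\]
and
\[
2\nu(c-1,c,c)=\nu(c,2c-1)-\nu(c-1,2c)
\]
are negative, while $\nu(3,e)$ and $\nu(c+1,2)$ are positive. Hence $M_{e+1}M_{3c-3}\kk$ is a negative multiple of $(2)$.
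\end{proof}

\begin{prop}\label{prop:class}
Let $\kk$ be an index whose entries are not all equal and which does not begin with $(2,2)$. If no prefix of $\kk$ is contractible, then one of the following holds.
\begin{enumerate}
\item $\kk=(a,b)$ with $a\neq b$ both even.
\item $\kk$ is alternating of depth at least $2$.
\item $\kk=(c+1,c-1,c)$ with $c\geq4$ even.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:run} we have $k_1\neq k_2$. Since pairs of odd weight are contractible, $k_1$ and $k_2$ have the same parity. If both are even, Lemma~\ref{lem:even} gives (i).

Let both be odd, and suppose that $\kk$ is not alternating. Then $\kk$ has a prefix $\bp=(\ba,x,y,d)$, where $(\ba,x,y)$ is alternating, $\ba$ may be empty, and $d\neq x$. If $d$ were odd, we would have
\[
M_{x+y+d-2}\,\bp\equiv\nu(x,y,d)\,(\ba,2),
\]
because no pair has large enough weight and all other blocks of depth three are palindromes. Then $\bp$ would be contractible by Lemma~\ref{lem:nu}~(iii) and Lemma~\ref{lem:alt}. So $d$ is even, and $\bp=(d+1,d-1,d)$ by Lemma~\ref{lem:alt}. Finally, $\kk=\bp$ by Lemma~\ref{lem:exc}.
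\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:div}~(i)}\label{sec:end}
Both results follow from the next statement.

\begin{thm}\label{thm:R}
If $\kk$ is a nonempty index and $G_\kk\in\Rcal$, then the entries of $\kk$ are equal and even.
\end{thm}
\begin{proof}
We compute with Lemma~\ref{lem:mu}~(v), and recall that no MES is zero. If $\kk=(\{a\}^r)$ with $a$ odd, then $\xi_aG_\kk=G_{\{a\}^{r-1}}\neq0$, which is impossible.

Suppose that the entries of $\kk$ are not all equal. Since $\delta\Rcal\subseteq\Rcal$, we may delete all but one of the initial entries equal to $2$. By Proposition~\ref{prop:prefix}, we are then in one of the cases of Proposition~\ref{prop:class}.

In case (i), $\xi_{a+b-3}G_{a,b}=\nu(a,b)G_3\neq0$.

In case (ii), let $a<b$ be the two entries of $\kk$, and let $n\in\{a,b\}$. Blocks of depth three are palindromes, and longer blocks do not contribute to $M_n\kk$ by Lemma~\ref{lem:mu}~(ii). A suffix of weight $n$ has depth one. Write $\kk'$ and $\kk''$ for $\kk$ without its first and without its last entry, respectively. With $B=\binom{b-1}{a-1}>1$, formula \eqref{eq:ab} gives
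\[
\xi_aG_\kk=\mathbf 1_{k_1=a}\,G_{\kk'},\qquad\xi_bG_\kk=\mathbf 1_{k_1=b}\,(1-B)G_{\kk'}+\mathbf 1_{k_r=b}\,B\,G_{\kk''}.
\]
One of these is a nonzero multiple of an MES unless $k_1=k_r=b$. In that case $r\geq3$, and $\xi_a\xi_bG_\kk=(1-B)G_{k_3,\ldots,k_r}\neq0$.

In case (iii), no suffix has weight $2c-3$, and the block of depth three does not contribute to $M_{2c-3}\kk$ by Lemma~\ref{lem:mu}~(ii). Lemma~\ref{lem:nu}~(i) gives
\[
\xi_{2c-3}G_\kk=\binom{2c-3}{c-2}\Bigl(G_{c+1,2}-\frac2c\,G_{3,c}\Bigr).
\]
Since $\xi_3G_{c+1,2}=2G_c$ and $\xi_3G_{3,c}=G_c$, we obtain $\xi_3\xi_{2c-3}G_\kk\neq0$.

Each case contradicts $G_\kk\in\Rcal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). Proposition~\ref{prop:DA} and Theorem~\ref{thm:R} give (iv)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}~(i)]
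Since $\mathbf g=T^{-1}\mathbf G$ and $T$ is unipotent, $(-2\pi i)^{\wt(\kk)}g_\kk$ is an element of $\Ecal_\CC$ whose component of weight $\wt(\kk)$ is $G_\kk$. If $g_\kk$ is differentially algebraic, then $g_\kk\in\Rcal$ by Proposition~\ref{prop:DA}. As $\Rcal$ is graded, $G_\kk\in\Rcal$, and Theorem~\ref{thm:R} applies. The converse is Proposition~\ref{prop:easy}.
\end{proof}

\appendix

\section{Multiple divisor sums with an entry equal to 1}\label{app}

Here we prove Theorem~\ref{thm:div}~(ii). Let $\kk=(k_1,\ldots,k_r)$ be a tuple of positive integers of weight $w$ in which some entry is $1$. We assume that $g_\kk$ is quasimodular for a finite index subgroup $\Gamma\subseteq\SL_2(\ZZ)$ and derive a contradiction. Recall that the series defining an MZV converges as soon as its first entry is at least $2$.

\subsection{Expansions at cusps}
For a nonzero integer $c$ and $t>0$, put
\[
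\tau=-\frac1c+\frac{it}{2\pi}\qquad\text{and}\qquad\gamma_c=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
\]
Then $c\tau+1=ict/2\pi$ and $\operatorname{Im}\gamma_c\tau=2\pi/(c^2t)$. Let $c$ be fixed and $t\to0$. Up to an exponentially small error, a modular form $f$ of weight $j$ on $\Gamma$ equals $(ict/2\pi)^{-j}$ times the constant term of $f|_j\gamma_c^{-1}$. To the same accuracy, the transformation law of $G_2$ gives
\begin{equation}\label{eq:g2}
g_2\sim\frac{\zeta(2)}{c^2t^2}-\frac1{2t}+\frac1{24}.
\end{equation}
Hence there is a polynomial $P_c$ in two variables such that
\begin{equation}\label{eq:Pc}
g_\kk=P_c\Bigl(\frac1{ct},\frac1t\Bigr)+O(t^2).
\end{equation}
Choose $L\geq1$ with $\gamma_L\in\Gamma$. Then the same polynomial $P_c$ serves for all nonzero $c\in L\ZZ$, of either sign.

On the other hand, put $\psi_k(z)=\frac1{(k-1)!}\sum_{d>0}d^{k-1}e^{-dz}$, so that
\[
F(t):=t^wg_\kk=\sum_{m_1>\cdots>m_r>0}\ \prod_{j=1}^rf_{k_j}(m_j,t),\qquad f_k(m,t):=t^k\psi_k\Bigl(mt+\frac{2\pi im}{c}\Bigr).
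\]
The function $\psi_k$ is meromorphic and $2\pi i$-periodic, with poles only in $2\pi i\ZZ$, and $\psi_k(z)=z^{-k}+O(1)$ near $0$. Moreover $\psi_1(z)=1/(e^z-1)$, which has real part $-\frac12$ on the imaginary axis. Therefore $f_k(m,t)$ is analytic at $t=0$, and
\begin{equation}\label{eq:f0}
f_k(m,0)=\mathbf 1_{c\mid m}\,m^{-k},\qquad\operatorname{Re}\partial_tf_1(m,0)=-\tfrac12,\qquad\partial_tf_k(m,0)=0\quad(k\geq2).
\end{equation}
The quantity $m^kf_k(m,t)$ depends only on $mt$ and on $m$ modulo $c$. Thus, with constants depending on $k$ and $c$,
\begin{equation}\label{eq:fb}
\begin{gathered}
f_k(m,t)\ll m^{-k}e^{-mt/2},\qquad f_k(m,t)-f_k(m,0)\ll t\,m^{1-k},\\
f_2(m,t)-f_2(m,0)\ll\min(t^2,m^{-2}).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:div}~(ii)}
Suppose first that $k_1=1$, and take $c=1$. All terms of $F(t)$ are positive, so $F(t)\to\infty$ by Fatou's lemma. But $F(t)\ll\log^r(1/t)$ by \eqref{eq:fb}. These two facts are incompatible with \eqref{eq:Pc}.

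From now on let $k_1\geq2$. By dominated convergence,
\[
F(t)\to F(0):=|c|^{-w}\zeta(\kk).
\]
By \eqref{eq:Pc}, the quotient $(F(t)-F(0))/t$ therefore has a finite limit $F'(0)$. This quotient equals $\sum_{i=1}^rU_i(t)$, where
\[
U_i(t):=\sum_{m_1>\cdots>m_r>0}\ \prod_{j<i}f_{k_j}(m_j,0)\cdot\frac{f_{k_i}(m_i,t)-f_{k_i}(m_i,0)}t\cdot\prod_{j>i}f_{k_j}(m_j,t).
\]
By \eqref{eq:fb}, the terms of $U_i$ are $O(m_i\prod_jm_j^{-k_j})$. Since $m_i\leq m_j$ for $j\leq i$, this bound is summable if $k_1\geq3$, or if $k_j\geq2$ for some $2\leq j\leq i$. In these cases we may pass to the limit term by term.

Suppose that $(k_1,k_2)=(2,1)$, and take $c=1$. If $i\geq2$ and $k_i\geq2$, then $U_i\to0$ by \eqref{eq:f0}. All terms of the other $U_i$ are nonpositive, because $\psi_k(x)\leq x^{-k}$ for $k=1,2$ and $x>0$. By Fatou's lemma,
\[
\liminf_{t\to0}\bigl(-U_2(t)\bigr)\geq\frac12\sum_{m_1>\cdots>m_r>0}m_1^{-2}\prod_{j\geq3}m_j^{-k_j}=\infty.
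\]
This contradicts the finiteness of $F'(0)$.

In the remaining cases we have $k_1\geq3$, or $k_1=2$ and $k_2\geq2$. Let $c$ be arbitrary, and let $i\geq2$. If $k_i\geq2$, then $U_i\to0$. If $k_i=1$, summing over $m_i$ gives
\[
\operatorname{Re}\lim_{t\to0}U_i(t)=-\frac12\sum(m_{i-1}-m_{i+1}-1)\prod_{j\neq i}m_j^{-k_j}.
\]
Here $m_{r+1}=0$, and the sum runs over decreasing sequences $(m_j)_{j\neq i}$ of positive multiples of $|c|$.

It remains to treat $U_1$. If $k_1\geq3$, then $U_1\to0$. If $k_1=2$, the inner sum
\[
\frac1t\sum_{m_1>m_2}\bigl(f_2(m_1,t)-f_2(m_1,0)\bigr)
\]
is bounded uniformly in $m_2$ and $t$ by \eqref{eq:fb}. For fixed $m_2$ it tends to $-\frac12$, by \eqref{eq:g2} and \eqref{eq:f0}. As $k_2\geq2$, dominated convergence gives $U_1\to-\frac12|c|^{2-w}\zeta(k_2,\ldots,k_r)$.

Altogether, there is a real number $A'$, independent of $c$, such that
\[
\operatorname{Re}F'(0)=A|c|^{1-w}+A'|c|^{2-w},\qquad A=\frac12\sum_{i:\,k_i=1}\zeta(k_1,\ldots,k_{i-1},k_{i+1},\ldots,k_r)>0.
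\]
By \eqref{eq:Pc}, both $F(0)$ and $\operatorname{Re}F'(0)$ are polynomial functions of $1/c$ on the set of all nonzero $c\in L\ZZ$. Compare $c$ with $-c$. The formula for $F(0)$ shows that $w$ is even, and the formula for $\operatorname{Re}F'(0)$ shows that $w-1$ is even. This contradiction proves (ii).

The last assertion of Theorem~\ref{thm:div} now follows from (i), (ii) and Proposition~\ref{prop:easy}.\qed

\begin{thebibliography}{BKM26}

\bibitem[AR13]{AR13}
G.~E. Andrews and S.~C.~F. Rose,
\emph{MacMahon's sum-of-divisors functions, Chebyshev polynomials, and quasi-modular forms},
J. Reine Angew. Math. \textbf{676} (2013), 97--103.

\bibitem[Bac12]{Bac12}
H.~Bachmann,
\emph{Multiple Zeta-Werte und die Verbindung zu Modulformen durch Multiple Eisensteinreihen},
Master's thesis, Universit\"at Hamburg, 2012.

\bibitem[Bac20]{Bac20}
H.~Bachmann,
\emph{Multiple Eisenstein series and $q$-analogues of multiple zeta values},
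in \emph{Periods in Quantum Field Theory and Arithmetic}, Springer Proc. Math. Stat., vol.~314, Springer, 2020; arXiv:1704.06930.

\bibitem[BB26]{BB26}
H.~Bachmann and A.~Burmester,
\emph{A coproduct for multiple Eisenstein series},
arXiv:2612.10662, 2026.

\bibitem[BK26]{BK26}
H.~Bachmann and H.~Kanno,
\emph{The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series},
arXiv:2609.03777, 2026.

\bibitem[BKM26]{BKM26}
H.~Bachmann, H.~Kanno, and T.~Maesaka,
\emph{Relations and derivatives of multiple Eisenstein series},
arXiv:2602.08176, 2026.

\bibitem[BK\"u16]{BKu16}
H.~Bachmann and U.~K\"uhn,
\emph{The algebra of generating functions for multiple divisor sums and applications to multiple zeta values},
Ramanujan J. \textbf{40} (2016), 605--648.

\bibitem[BT18]{BT18}
H.~Bachmann and K.~Tasaka,
\emph{The double shuffle relations for multiple Eisenstein series},
Nagoya Math. J. \textbf{230} (2018), 180--212.

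\bibitem[Bou14]{Bou14}
O.~Bouillot,
\emph{The algebra of multitangent functions},
J. Algebra \textbf{410} (2014), 148--238.

\bibitem[Bro12]{Bro12}
F.~Brown,
\emph{Mixed Tate motives over $\mathbb Z$},
Ann. of Math. (2) \textbf{175} (2012), 949--976.

\bibitem[Bro14]{Bro14}
F.~Brown,
\emph{Single-valued motivic periods and multiple zeta values},
Forum Math. Sigma \textbf{2} (2014), e25.

\bibitem[CPY19]{CPY19}
C.-Y. Chang, M.~A. Papanikolas, and Jing Yu,
\emph{An effective criterion for Eulerian multizeta values in positive characteristic},
J. Eur. Math. Soc. \textbf{21} (2019), 405--440.

\bibitem[CIO24]{CIO24}
W.~Craig, J.-W. van Ittersum, and K.~Ono,
\emph{Integer partitions detect the primes},
Proc. Natl. Acad. Sci. USA \textbf{121} (2024); arXiv:2405.06451.

\bibitem[GKZ06]{GKZ06}
H.~Gangl, M.~Kaneko, and D.~Zagier,
\emph{Double zeta values and modular forms},
in \emph{Automorphic Forms and Zeta Functions}, World Scientific, 2006, pp.~71--106.

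\bibitem[Hof92]{Hof92}
M.~E. Hoffman,
\emph{Multiple harmonic series},
Pacific J. Math. \textbf{152} (1992), 275--290.

\bibitem[HM26]{HM26}
K.~Hong-Minh and S.~Mozgovoy,
\emph{Quasi-modularity of symmetric quasi-shuffles},
arXiv:2609.10309, 2026.

\bibitem[KT13]{KT13}
M.~Kaneko and K.~Tasaka,
\emph{Double zeta values, double Eisenstein series, and modular forms of level $2$},
Math. Ann. \textbf{357} (2013), 1091--1118.

\bibitem[Yu26]{Yu26}
Jinbo Yu,
\emph{Modularity criteria for multiple Eisenstein series},
arXiv:2610.21291, 2026.

\bibitem[Zag08]{Zag08}
D.~Zagier,
\emph{Elliptic modular forms and their applications},
in \emph{The 1-2-3 of Modular Forms}, Universitext, Springer, 2008, pp.~1--103.

\end{thebibliography}
\end{document}
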